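# Isoperimetric inequalities on the $\ell_p$ balls and on unconditional convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be an unconditional or exchangeable log-concave probability measure on $\mathbb R^n$, and let $\sigma(q)$ be the largest $L_q(\mu)$ norm of a unit linear functional. Every set of measure $a\le 1/2$ has boundary measure at least $caq/\sigma(q)$, where $q=\log(e/a)$. Every 1-Lipschitz function has centred $L_q$ norm at most $C\sigma(q)$. We also find the order of the isoperimetric function of the $\ell_p^n$ ball for all $p$, $n$ and $a$.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R^n$ with a log-concave density. Write $A_r$ for the closed Euclidean $r$-neighbourhood of $A$, and set

$$\mu^+(A)=\liminf_{r\to+0}\frac{\mu(A_r)-\mu(A)}{r},\qquad \mathcal I_\mu(a)=\inf_{\mu(A)=a}\mu^+(A).$$

Since $\mathcal I_\mu(a)=\mathcal I_\mu(1-a)$ (see [17]), we only consider $a\le1/2$. The letters $c,C$ stand for positive universal constants, and $\asymp$ is equality up to such constants.

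Sodin [22] showed that the uniform measure $V_{p,n}$ on the unit ball $B_p^n$ of $\ell_p^n$ satisfies

$$\mathcal I_{V_{p,n}}(a)\ge cn^{1/p}a\log^{1-1/p}\frac1a,\qquad 1\le p\le2. \tag{1}$$

His proof represents $V_{p,n}$ as the image of a product measure. We shall see that (1) is an instance of an inequality that needs no product structure and involves only the weak moments

$$\sigma(q)=\sup_{|\xi|=1}\Big(\int|\langle x,\xi\rangle|^q\,d\mu\Big)^{1/q},\qquad q\ge1 .$$

By Borell's lemma,

$$\sigma(q)\le\sigma(t)\le C\,\frac tq\,\sigma(q),\qquad 1\le q\le t. \tag{2}$$

Say that $\mu$ has *enough reflections* if there are unit vectors $u_i$ and weights $\omega_i>0$ such that $\mu$ is invariant under the reflection in each $u_i^\perp$, and $\sum\omega_i\,u_i\otimes u_i$ is the orthogonal projection onto a subspace of codimension at most one. This covers all unconditional measures ($u_i=e_i$), all exchangeable measures (take the vectors $(e_i-e_j)/\sqrt2$), and the regular simplex.

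**Theorem 1.** *If a log-concave measure $\mu$ has enough reflections, then*

$$\mathcal I_\mu(a)\ge c\,\frac{a\log(e/a)}{\sigma(\log(e/a))},\qquad 0<a\le\frac12. \tag{3}$$

Put $\bar p=\min(p,2)$. The moment formula of Barthe, Guédon, Mendelson and Naor [6] gives, for $\mu=V_{p,n}$,

$$\sigma(q)\asymp n^{-1/p}q^{1/\bar p},\qquad 1\le q\le n. \tag{4}$$

Also $\sigma\le1$ when $p\le2$, so (3) contains (1). More generally, Sodin's inequality can be tested on linear functionals.

**Corollary.** *Let $\mu$ be as in Theorem 1 and centred, and let $1\le\alpha\le2$. The least $b$ for which*

$$\mathcal I_\mu(a)\ge b^{-1}a\log^{1-1/\alpha}(1/a),\qquad 0<a\le 1/2,$$

*satisfies $b\asymp\sup_{q\ge1}q^{-1/\alpha}\sigma(q)$.*

One direction is (3). The other follows by integrating the isoperimetric inequality along parallel half-spaces.

The two endpoints were settled recently, for all log-concave measures. The case $\alpha=2$ follows from the logarithmic Sobolev inequality of [19]. The case $\alpha=1$ is the Kannan–Lovász–Simonovits conjecture. It was proved for unconditional measures by Mikulincer and Zadik [16], and in general by Bizeul, Klartag and Lehec [7], by Balasubramanian and Kasiviswanathan [3], and by Song and Zhang (see the account in [3]). We use it in the following form.

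**Theorem (KLS inequality [3, 7]).** *Every log-concave measure satisfies $\mathcal I_\mu(a)\ge ca/\sigma(2)$ for $0<a\le1/2$.*

Neither endpoint gives the exponent $1-1/\alpha$ for $1<\alpha<2$. For the $\ell_p$ balls themselves we obtain a two-sided answer at every volume.

**Theorem 2.** *For $1\le p\le\infty$ and $n\ge1$,*

$$\mathcal I_{V_{p,n}}(a)\asymp\begin{cases}n^{1/p}\,a\log^{1-1/\bar p}(1/a),& e^{-n}\le a\le1/2,\\[3pt] \min\big(n^{1/2+1/p}a^{1-1/n},\ n\,a^{1-p/n}\big),&0<a\le e^{-n}.\end{cases}$$

***Remark 1.*** The lower bound in the first line is due to Sodin for $p\le2$, and to Latała and Wojtaszczyk [14] for $p\ge2$. For $p\ge2$ the minimum equals its first term. In that case, and for $p=1$, the lower bound in the second line follows from the inequality of Barthe [4] quoted in [22]. For $1<p<2$ the second line reveals a further transition: caps around $e_1$ are optimal in order until $a^{(p-1)/n}\asymp n^{1/2-1/p}$, and Euclidean balls about the origin are optimal afterwards.

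Our last result extends the concentration inequality of Schechtman and Zinn [21].

**Theorem 3.** *Let $\mu$ be as in Theorem 1. For every 1-Lipschitz function $F$ and every $q\ge1$,*

$$\mu\{F>\operatorname{Med}F+C\sigma(q)\}\le e^{-q},\qquad \Big\|F-\int F\,d\mu\Big\|_{L_q(\mu)}\le C\sigma(q).$$

Linear functions show that the moment bound is sharp for every centred $\mu$ and every $q$. Integrating (3) would lose a factor of up to $\log q$, so a separate argument is needed.

***Remark 2.*** For even measures, Theorem 3 is the Euclidean consequence of the infimum convolution conjecture of Latała and Wojtaszczyk. They proved that conjecture for product measures and $\ell_p$ balls [14]. H. Zhang [24] recently proved $\|F\|_q\le\int F\,d\mu+C\sigma(q)$ for 1-Lipschitz seminorms and all log-concave measures. That estimate concerns uncentred moments and does not contain Theorem 3. We have not been able to remove the symmetry assumption from Theorems 1 and 3; see Section 5.

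Section 2 treats exponentially small sets and deduces Theorem 2 from Theorem 1. Theorem 1 is proved in Section 3, by comparing the minimiser of a variational problem with its mirror images. Theorem 3 is proved in Section 4.

## 2. Small sets

The next bound comes from applying the Brunn–Minkowski argument of Bobkov [8] and Barthe [4] separately in each cell of a partition.

**Proposition 1.** *Let $\mu$ be log-concave with support a convex body $K$, and put $v(r)=\inf_{y\in K}\mu(B(y,r))$. Then, for all $r>0$,*

$$\mathcal I_\mu(a)\ge\frac a{4r}\log\frac{v(r)}a .$$

**Proof.** It suffices to consider compact $A\subset K$ with $\mu(A)=a$. Let $K_j\subset K$ be the Voronoi cells of a maximal $2r$-separated subset of $K$. They are convex, have diameter at most $4r$, and have measure at least $v(r)$. Put $a_j=\mu(A\cap K_j)$. For $0<s<1$, the set $(1-s)(A\cap K_j)+sK_j$ lies in $K_j\cap A_{4rs}$, and its measure is at least $a_j^{1-s}v(r)^s\ge a_j(v(r)/a)^s$. Sum over $j$ and let $s\to0$. □

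Now let $\mu=V_{p,n}$. Put $m(r)=\min(rn^{1/p-1/2},r^{1/p})$ if $p\le2$, and $m(r)=rn^{1/p-1/2}$ if $p>2$.

**Lemma 1.** *For every $r>0$, $\mu(B(e_1,r))^{1/n}\le Cm(r)$. If $m(r)\le1$, then $v(r)^{1/n}\ge cm(r)$.*

**Proof.** Since $\operatorname{Vol}(B_p^n)^{1/n}\asymp n^{-1/p}$, every ball of radius $r$ has measure at most $(Crn^{1/p-1/2})^n$. If $p\le2$ and $r\le1$, then

$$B_p^n\cap B(e_1,r)\subset[1-r,1]\times(2r)^{1/p}B_p^{n-1}.$$

Together with $\operatorname{Vol}B_p^{n-1}\le n\operatorname{Vol}B_p^n$, this proves the first assertion.

For $p>2$, the second assertion follows by shrinking $B_p^n$, whose diameter is $2n^{1/2-1/p}$, towards the centre of the ball.

For $p\le2$ we have $r\le1$. Given $y\in B_p^n$, let $y'=(1-r/2)y$, and let $U$ be uniform in $[-b,b]^n$, where

$$b=\min\big(r/(2\sqrt n),\ (r/(8n))^{1/p}\big).$$

Let $\ell$ be a subgradient of $\|\cdot\|_p^p$ at $y'$. The random variable $\|y'+U\|_p^p-\|y'\|_p^p-\langle\ell,U\rangle$ is nonnegative. Its mean is at most $nb^p\le r/8$, because $|x+u|^p+|x-u|^p\le2|x|^p+2|u|^p$. With probability at least $1/4$, it is at most $r/2$ and $\langle\ell,U\rangle\le0$. On this event $y'+U\in B_p^n\cap B(y,r)$. This intersection therefore has volume at least $(2b)^n/4$. □

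**Proof of Theorem 2, given Theorem 1.** Define $\rho$ by $m(\rho)=a^{1/n}$. The second line of the theorem is $na/\rho$. Note that $m(\lambda r)\ge\sqrt\lambda\,m(r)$ for $\lambda\ge1$, and that the two lines have the same order when $\log(1/a)\asymp n$.

If $a\le e^{-C_0n}$ with $C_0$ large, Lemma 1 provides $r\le C\rho$ with $v(r)\ge e^na$. Proposition 1 then gives $\mathcal I_\mu(a)\ge cna/\rho$. For $a\ge e^{-C_0n}$, the lower bound follows from (2), (3) and (4).

For the upper bound, choose $r$ with $\mu(B(e_1,r))=a$. Lemma 1 gives $r\ge c\rho$. By convexity $\mu(B(e_1,\lambda r))\le\lambda^na$ for $\lambda\ge1$, so $\mathcal I_\mu(a)\le na/r\le Cna/\rho$.

It remains to bound $\mathcal I_\mu(a)$ from above when $q=\log(e/a)\le cn$. Fix a unit vector $\xi$, and choose $y\ge0$ with $\mu\{\langle x,\xi\rangle\ge y\}=a$. Markov's inequality gives $y\le e\sigma(q)$. Log-concavity of the tail gives

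$$\mu\{|\langle x,\xi\rangle|\ge y+s\}\le \exp(-s\,\mathcal I_\mu(a)/a),\qquad s\ge0 .$$

Hence, for $M\ge1$,

$$\sigma(Mq)\le e\sigma(q)+Mqa/\mathcal I_\mu(a). \tag{5}$$

By (4), there is a universal $M$ such that $\sigma(Mq)\ge2e\sigma(q)$ whenever $Mq\le n$. Thus $\mathcal I_\mu(a)\le Caq/\sigma(q)$. □

## 3. Big sets

We now prove Theorem 1. The argument applies to all $a\le1/2$.

Call $\mu$ *regular* if it has density $e^{-V}$ on a closed Euclidean ball centred at the origin, with $V$ smooth and convex. We may assume that $\mu$ is regular. Indeed, convolving with a small Gaussian and conditioning on a large ball preserves the reflections, and approximates $\mu$ in total variation and in moments. The integrated inequality

$$\mu(A_r)-\mu(A)\ge\int_0^r\mathcal I_\mu(\mu(A_s))\,ds$$

then carries (3) to the limit.

For regular $\mu$, let $L=\Delta-\langle\nabla V,\nabla\rangle$ with the Neumann boundary condition, and $P_\tau=e^{\tau L}$. Write $H(\nu)$ for the entropy of $\nu$ relative to $\mu$. We need four known results.

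**Proposition A (Ledoux [15], see also [17]).** *For regular $\mu$,* $\|\mathbf 1_A-P_\tau\mathbf 1_A\|_{L_1(\mu)}\le C\sqrt\tau\,\mu^+(A)$.

**Proposition B (McCann, Otto–Villani, Cordero-Erausquin; see [2, 9, 18]).** *Let $(X_0,X_1)$ be an optimal coupling, for the quadratic cost, of two measures $\nu_0,\nu_1$ of finite entropy. The entropy $H$ of the law of $X_s=(1-s)X_0+sX_1$ is convex in $s\in[0,1]$. If $\nu_1=G^2\mu$ with $G$ smooth, then*

$$H(\nu_1)-H(\nu_0)\le\mathbb E\langle\nabla\log G^2(X_1),\,X_1-X_0\rangle .$$

**Proposition C (Strassen [23]).** *Let $\nu$ be a probability measure and $\lambda$ a finite measure of mass at least one. Suppose $\nu(A)\le\lambda(A_R)+\delta$ for all closed $A$. Then there are $X\sim\nu$ and $X'$ with law at most $\lambda$ such that $\mathbb P\{|X-X'|>R\}\le\delta$.*

(The case of unequal masses reduces to the usual one by adding to $\nu$ an atom that may be matched to any point.)

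**Proposition D (Paouris, in the form of [1]).** *For a log-concave random vector $Y$ and $t\ge1$,*

$$(\mathbb E|Y|^t)^{1/t}\le C\Big(\mathbb E|Y|+\sup_{|\xi|=1}(\mathbb E|\langle Y,\xi\rangle|^t)^{1/t}\Big).$$

The first step replaces a set with small boundary by the minimiser of a variational problem. Extremal functions for logarithmic Sobolev inequalities go back to Rothaus [20]. The fact that the measure defined by an extremal function inherits an entropy inequality is used in [19]. Here the logarithm is replaced by a bounded function, since $\mu$ need not satisfy a useful logarithmic Sobolev inequality.

**Lemma 2.** *Let $\mu$ be regular, let $q=\log(e/a)$ exceed a universal constant, and suppose $\mathcal I_\mu(a)\le2a$. There exist $0<\theta\le6/q$, $0<\beta\le1/2$ and a smooth $f$ satisfying the Neumann condition, such that $\nu=e^{2f}\mu$ is a probability measure with the following properties. Put*

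$$w=(1+e^{2f})^{-\theta},\qquad \Omega=\{3/4\le w/\beta\le4/3\}.$$

(a) *$Lf+|\nabla f|^2=-\Phi(f)$ for a $C\theta$-Lipschitz function $\Phi$.*

(b) *$\mathbb E_\nu|\nabla f|^2\le C$ and $\mathbb E_\nu\|\nabla^2f\|_{HS}^2\le C\theta\beta$.*

(c) *$\nu\{|w/\beta-1|\le1/8\}\ge4/9$.*

(d) *For $2\le N\le e^{1/\theta}$ and smooth $\psi$,*

$$\mathbb E_\nu\big[\psi^2;\ \Omega\cap\{\psi^2\ge2N\,\mathbb E_\nu\psi^2\}\big]\le\frac{C\,\mathbb E_\nu|\nabla\psi|^2}{\theta\beta\log N}.$$

**Proof.** *A test function.* Take $A$ with $\mu(A)=a$ and $\mu^+(A)\le3a$. Let $h=P_\tau\mathbf 1_A$, where $\tau$ is a small universal constant. By Proposition A,

$$a-\|h\|_2^2=\tfrac12\|\mathbf 1_A-P_{2\tau}\mathbf 1_A\|_1\le a/4 .$$

The spectral theorem gives $\|\nabla h\|_2^2\le a/\tau$. Since $h^2\le(h-\frac14)_+^2+h/2$, the function $(h-\frac14)_+$ has squared norm at least $a/4$. Normalising it gives $g_0$ with

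$$\|g_0\|_2=1,\qquad\|\nabla g_0\|_2^2\le\kappa/8,\qquad\mu\{g_0\ne0\}\le4a\le e^{-q/2},$$

where $\kappa=32/\tau$ is universal.

*The variational problem.* For $0<\theta\le1/4$ let $\Psi(s)=s(1+s)^{-\theta}$. Then

$$0\le s\Psi'(s)\le\Psi(s),\qquad -\Psi''(s)=\theta\,\frac{2+(1-\theta)s}{(1+s)^{2+\theta}}. \tag{6}$$

Define

$$E(\theta)=\min_{\|g\|_2=1}\int\big(|\nabla g|^2+\kappa\Psi(g^2)\big)\,d\mu,\qquad\theta_j=\frac6q\,2^{-j}.$$

The minimum is attained, because $H^1$ embeds compactly into $L_2$. Hölder's inequality gives $\int|g_0|^{2-2\theta_0}d\mu\le e^{-3}$, so $E(\theta_0)\le\kappa/4$.

On the other hand, $E(\theta_j)>\kappa/2$ for some $j$. Otherwise a subsequence of the minimisers would converge in $L_2$, and along it $\int\Psi(g^2)\,d\mu\to1$. Since $\sum_{j\ge0}1/(8(j+1)^2)<1/4$, there is a first $j$ such that

$$E(\theta_{j+1})-E(\theta_j)>\frac\kappa{8(j+1)^2},$$

and for this $j$ we have $E(\theta_j)\le\kappa/2$.

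Put $\theta=\theta_j$, let $g\ge0$ be a minimiser, and set $\nu=g^2\mu$, $w=(1+g^2)^{-\theta}$ and $\beta=\mathbb E_\nu w\le1/2$. Testing $E(\theta/2)$ on $g$ gives $\sqrt\beta\ge\mathbb E_\nu\sqrt w\ge1/(8(j+1)^2)$. Therefore

$$\sqrt\theta/\beta\le C/\sqrt q. \tag{7}$$

The Euler–Lagrange equation is $-Lg=(\Lambda-\kappa\Psi'(g^2))g$, with the Neumann condition. Multiplying by $g$ and using (6) shows that $\Lambda\le\kappa/2$. By elliptic regularity and the Hopf maximum principle, $g$ is smooth and positive on the closed ball. Put $f=\log g$ and $\Phi(x)=\Lambda-\kappa\Psi'(e^{2x})$. By (6),

$$\Phi\le\kappa/2,\qquad0\le\Phi'(x)\le2\kappa\theta(1+e^{2x})^{-\theta}.$$

This proves (a).

*Proof of* (b). We have $\mathbb E_\nu|\nabla f|^2=\|\nabla g\|_2^2\le\kappa/2$. The operator $L_\nu=L+2\langle\nabla f,\nabla\rangle$ is symmetric in $L_2(\nu)$, and $L_\nu f=|\nabla f|^2-\Phi(f)$. Integrate this identity against $w$ and use $|\nabla w|\le2\theta w|\nabla f|$. The result is $(1-2\theta)\,\mathbb E_\nu w|\nabla f|^2\le\kappa\beta/2$, so

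$$\mathbb E_\nu w|\nabla f|^2\le\kappa\beta. \tag{8}$$

Differentiating (a) gives

$$\tfrac12L_\nu|\nabla f|^2=\|\nabla^2f\|_{HS}^2+\langle\nabla^2V\,\nabla f,\nabla f\rangle-\Phi'(f)|\nabla f|^2 .$$

The outer normal derivative of $|\nabla f|^2$ is nonpositive, by the Neumann condition and the convexity of the ball. Integrating and using (8), we get $\mathbb E_\nu\|\nabla^2f\|_{HS}^2\le2\kappa^2\theta\beta$.

*Proof of* (c) *and* (d). Suppose $\mathbb E_\nu\psi^2=1$. Integration by parts gives $\|\nabla(\psi g)\|_2^2=\mathbb E_\nu|\nabla\psi|^2+\mathbb E_\nu\psi^2\Phi(f)$. Comparing $\psi g$ with the minimiser, we obtain

$$\mathbb E_\nu|\nabla\psi|^2\ge\kappa\int\big[\Psi(g^2)+(\psi^2-1)g^2\Psi'(g^2)-\Psi(\psi^2g^2)\big]\,d\mu .$$

By (6), $-\Psi''(sv)\ge\frac\theta2(1+s)^{-1-\theta}\max(1,v)^{-1-\theta}$. Taylor's formula now yields

$$\mathbb E_\nu|\nabla\psi|^2\ge\frac{\kappa\theta}2\,\mathbb E_\nu\Big[\frac{wg^2}{1+g^2}\,\zeta(\psi^2)\Big],\qquad\zeta(y)=\int_1^y\frac{(y-v)\,dv}{\max(1,v)^{1+\theta}}\ge0. \tag{9}$$

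On $\Omega$ we have $g\ge1$ and $w\ge3\beta/4$. If $y\ge2N$ and $N\le e^{1/\theta}$, then $\zeta(y)\ge y\log N/(2e)$. This proves (d).

Finally take $\psi=\sqrt{w/\beta}$. By (8), the left-hand side of (9) is at most $\kappa\theta^2$. Moreover, $\zeta(y)\ge c$ for $|y-1|\ge1/8$, and $\nu\{g^2\le\sqrt\theta\}\le\sqrt\theta$. Splitting according to whether $g^2\le\sqrt\theta$, and using (7), we find

$$\mathbb E_\nu\big[w;\ |w/\beta-1|>1/8\big]\le C\sqrt\theta\le\beta/2 .$$

Since $\mathbb E_\nu w=\beta$, (c) follows. □

The next two lemmata show that $\partial_uf$ carries little energy at points that are near the mirror $u^\perp$ and where $\partial_uf$ is small. The use of reflections together with the Bochner formula is due to Klartag [12] and to Barthe and Cordero-Erausquin [5]. Our $f$ need not be even or odd.

**Lemma 3.** *If $f\in C^2[-b,b]$ and $b\le r$, then*

$$\int_{\{|f'|\le1/r\}}f'^2e^{2f}\le C\int_{-b}^b\big(f'(s)+f'(-s)\big)^2e^{f(s)+f(-s)}ds+Cr^2\int_{-b}^bf''^2e^{2f}.$$

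**Proof.** Assume that the left-hand side is positive. Let $s_0$ maximise $f'^2e^{2f}$ on $\{|f'|\le1/r\}$. Adding a constant, assume $f(s_0)=0$, and put $z=f'(s_0)$. The left-hand side is at most $2bz^2$.

If $|f'-z|\le|z|/2$ throughout $[-b,b]$, then $|f|\le3$, and the first integral on the right is at least $2be^{-6}z^2$. Otherwise, let $s_1$ be a point nearest to $s_0$ with $|f'(s_1)-z|=|z|/2$. Between $s_0$ and $s_1$ we again have $|f|\le3$. By Cauchy–Schwarz, the second integral is at least $e^{-6}z^2/(8b)$. □

**Lemma 4.** *Let $f$, $\nu$, $\theta$ be as in Lemma 2, and let $\mu$ be invariant under the reflection in $u^\perp$, $|u|=1$. For $r>0$ and $N\ge2$,*

$$\mathbb E_\nu\big[(\partial_uf)^2;\ |\langle x,u\rangle|\le r,\ |\partial_uf|\le1/r\big]\le C\Big(\theta N^2r^2+\frac1{\log^2N}\Big)\mathbb E_\nu(\partial_uf)^2+Cr^2\,\mathbb E_\nu(\partial_u^2f)^2 .$$

**Proof.** The reflected function $f^*$ solves the same equation (a). Hence $d=f-f^*$ satisfies

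$$Ld+\langle\nabla f+\nabla f^*,\nabla d\rangle=\Phi(f^*)-\Phi(f).$$

The operator on the left is symmetric with respect to $\bar\nu=e^{f+f^*}\mu$, and the right-hand side is at most $C\theta|d|$ in absolute value.

Write $s=\langle x,u\rangle$. Let $\chi$ equal $1$ for $|s|\le r$, equal $0$ for $|s|\ge Nr$, and be linear in $\log|s|$ in between. Testing the equation against $\chi^2d$ gives

$$\int\chi^2|\nabla d|^2\,d\bar\nu\le C\int(\theta\chi^2+|\nabla\chi|^2)\,d^2\,d\bar\nu\le C\Big(\theta N^2r^2+\frac1{\log^2N}\Big)\int\frac{d^2}{s^2}\,d\bar\nu. \tag{10}$$

On each line parallel to $u$, the density of $\mu$ is even and log-concave. It is therefore a mixture of indicators of intervals $[-b,b]$. Since $d^2e^{f+f^*}\le(e^f-e^{f^*})^2$, Hardy's inequality on these intervals gives

$$\int\frac{d^2}{s^2}\,d\bar\nu\le16\int(\partial_ue^f)^2d\mu=16\,\mathbb E_\nu(\partial_uf)^2 .$$

Now apply Lemma 3 on the same intervals, intersected with $[-r,r]$, and integrate. The first term on its right-hand side becomes $C\int_{|s|\le r}(\partial_ud)^2\,d\bar\nu$, which is bounded by (10). □

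**Lemma 5.** *Suppose $\sigma(q)=q/D$, where $q\ge9$, and let $t\ge q/9$. If $\lambda\le e^{2t}\mu$ is a measure of mass at most one and $Q$ is a symmetric matrix with $0\le Q\le\mathrm{Id}$, then*

$$\int\langle Qx,x\rangle\,d\lambda\le C\,\frac{t^2+q\operatorname{tr}Q}{D^2}.$$

**Proof.** Let $X\sim\mu$. If $P$ is an orthogonal projection of rank at most $q$, a $\frac12$-net of at most $5^q$ points in the unit sphere of its range shows that $\mathbb E|PX|^2\le100\,\sigma(q)^2$. Thus the $\lfloor q\rfloor$ largest eigenvalues of $\mathbb E\,X\otimes X$ sum to at most $100\,\sigma(q)^2$, and each remaining one is at most $C\sigma(q)^2/q$. It follows that

$$\mathbb E\langle QX,X\rangle\le C(q^2+q\operatorname{tr}Q)/D^2 .$$

By Hölder's inequality, $\int\langle Qx,x\rangle\,d\lambda\le e^2(\mathbb E|Q^{1/2}X|^{2t})^{1/t}$. Apply Proposition D, and note that $\sigma(2t)\le Ct/D$ by (2). □

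**Proof of Theorem 1.** Let $D$ be the least number such that (3) holds with $c=1/D$. It is finite by Proposition 1, with $r$ the diameter of the support. We fix a large universal $N$ and show that $D$ cannot be arbitrarily large compared with $N$. The constants $c,C$ below depend on neither.

Choose $a$ such that $\mathcal I_\mu(a)\le2aq/(D\sigma(q))$, where $q=\log(e/a)$. After a dilation, $\sigma(q)=q/D$ and $\mathcal I_\mu(a)\le2a$. The KLS inequality and (2) give $q\ge cD$. The definition of $D$ and (2) give

$$\mathcal I_\mu(b)\ge cb\qquad\text{for }b\le e^{-q/54}. \tag{11}$$

Apply Lemma 2. For large $D$ we have $N\le e^{1/\theta}$. Put $t=\theta^{-1}\log(1/\beta)$, so that $t\ge(\log2)/\theta\ge q/9$. Since $\log\frac43\le\frac12\log2$,

$$e^{t/2}\le1+e^{2f}\le e^{3t/2}\quad\text{on }\Omega. \tag{12}$$

*The gradient is carried by few directions.* Set $z_i=\partial_{u_i}f$, $r=N^{-2}\theta^{-1/2}$, and

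$$\Omega_i=\Omega\cap\big(\{|\langle x,u_i\rangle|>r\}\cup\{|z_i|>1/r\}\big),\qquad S=\{i:\nu(\Omega_i)>N^{-2}\}.$$

By Lemma 2(b),

$$\sum\omega_i\,\mathbb E_\nu z_i^2\le C,\qquad\sum\omega_i\,\mathbb E_\nu|\nabla z_i|^2\le C\theta\beta. \tag{13}$$

Lemma 4 therefore gives $\sum\omega_i\,\mathbb E_\nu[z_i^2;\Omega\setminus\Omega_i]\le C/\log^2N$. For $i\notin S$, Lemma 2(d) with $\psi=z_i$ gives

$$\mathbb E_\nu[z_i^2;\Omega_i]\le\frac2N\,\mathbb E_\nu z_i^2+\frac{C\,\mathbb E_\nu|\nabla z_i|^2}{\theta\beta\log N}.$$

Let $Q=\mathrm{Id}-\sum_{i\notin S}\omega_i\,u_i\otimes u_i$, so that $0\le Q\le\mathrm{Id}$. Summing the last two estimates with the help of (13), we get

$$\mathbb E_\nu\big[|(\mathrm{Id}-Q)\nabla f|^2;\Omega\big]\le\sum_{i\notin S}\omega_i\,\mathbb E_\nu[z_i^2;\Omega]\le\frac C{\log N}. \tag{14}$$

Next, $\operatorname{tr}Q\le1+k$, where $k=\sum_{i\in S}\omega_i$. For $i\in S$, Markov's inequality gives

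$$N^{-2}\le r^{-2}\,\mathbb E_\nu[\langle x,u_i\rangle^2;\Omega]+r^2\,\mathbb E_\nu z_i^2 .$$

Sum with the weights $\omega_i$. By (12), Lemma 5 applies to the restriction of $\nu$ to $\Omega$. Since $r^{-2}\le6N^4/q$ and $r^2\le2t/N^4$, we obtain

$$k\le\frac{CN^6}{D^2}\Big(\frac{t^2}q+k\Big)+Ct .$$

For $D$ large compared with $N^3$, it follows that

$$q\operatorname{tr}Q\le Ct^2. \tag{15}$$

*A transport argument.* Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[7/8,9/8]$ and vanishes outside $[3/4,4/3]$. Let $G$ be the multiple of $e^f\chi(w/\beta)$ for which $\nu_1=G^2\mu$ is a probability measure. By Lemma 2(c), the normalising factor is at most $3/2$. Since $w$ is a function of $f$, the vector $\nabla G$ is a bounded scalar multiple of $\mathbf 1_\Omega e^f\nabla f$. Lemma 2(b) and (14) therefore give

$$\|\nabla G\|_2\le C,\qquad\|(\mathrm{Id}-Q)\nabla G\|_2\le C/\sqrt{\log N}. \tag{16}$$

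By (12), $\nu_1\le e^{2t}\mu$ and $\mu(\Omega)\le e^{-t/3}$. In particular $H(\nu_1)\ge t/3$.

Integrating (11), we find $R\le Ct$ such that $\mu(A_R)\ge\min(e^{2t}\mu(A),e^{-t/6})$ for all closed $A$. Hence $\nu_1(A)\le e^{t/6}\mu(A_R)$. By Proposition C, $\nu_1$ can be coupled within distance $R$ to a probability measure $\nu_0\le e^{t/6}\mu$. Thus $H(\nu_0)\le t/6$, and the optimal coupling $(X_0,X_1)$ of $\nu_0$ and $\nu_1$ satisfies $\mathbb E|X_1-X_0|^2\le Ct^2$.

By Lemma 5 and (15), $\mathbb E|QX_0|^2$ and $\mathbb E|QX_1|^2$ are at most $Ct^2/D^2$. Apply Proposition B, write $\mathrm{Id}=Q+(\mathrm{Id}-Q)$, and use Cauchy–Schwarz and (16):

$$\frac t6\le H(\nu_1)-H(\nu_0)\le\frac{Ct}D+\frac{Ct}{\sqrt{\log N}}.$$

This is impossible once $N$, and then $D$, are large. Hence $D$ is bounded by a universal constant. □

## 4. Concentration

Let $R(q)$ be the supremum of $\operatorname{dist}(A,A')$ over pairs of sets of measure at least $e^{-q}$. The next statement uses no symmetry.

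**Proposition 2.** *If a regular measure satisfies (3), then $R(q)\le C\sigma(q)$ for all $q\ge1$.*

Theorem 3 follows. Indeed, the bound on $R$ extends to non-regular measures by the approximation of Section 3 and by (2). Applied to level sets of $F$, it gives the tail estimate. Integrating the tails of $\pm F$ with the help of (2) gives the moment estimate.

We shall show that the gradient of a smoothed distance function can be approximately described using $O(q)$ units of information. This is in the spirit of Eldan's work on gradient complexity [10]. Information budgets and displacement convexity are also combined in [24].

**Lemma 6.** *Let $f$ be 1-Lipschitz, $\rho>0$ and $q\ge1$. There is a smooth $F$ with $\|f-F\|_{L_q(\mu)}\le C\rho$ such that, pointwise,*

$$|\nabla F|\le1,\qquad\|\nabla^2F\|_{op}\le1/\rho,\qquad\|\nabla^2F\|_{HS}\le\sqrt q/\rho .$$

**Proof.** Let $X\sim\mu$, let $\Gamma$ be an independent standard Gaussian vector, and put $r=\rho/\sqrt q$ and $Y=X+r\Gamma$. The conditional law of $X$ given $Y$ is $r^{-2}$-strongly log-concave. It therefore has Poincaré constant at most $r^2$ and Gaussian concentration at scale $r$.

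The function $f_1(y)=\mathbb E[f(X)\mid Y=y]$ has gradient $r^{-2}\operatorname{Cov}(f(X),X\mid Y=y)$, so it is 1-Lipschitz. Also $\|f(X)-f_1(Y)\|_q\le Cr\sqrt q$. The Lasry–Lions regularisation [13] gives a 1-Lipschitz $f_2$ with $|f_1-f_2|\le\rho$ whose gradient is $1/\rho$-Lipschitz.

Set $F(x)=\mathbb Ef_2(x+r\Gamma)$. Gaussian concentration gives $\|f_2(Y)-F(X)\|_q\le Cr\sqrt q$. The Hilbert–Schmidt bound is Bessel's inequality applied to $\nabla^2F(x)=r^{-1}\mathbb E[\nabla f_2(x+r\Gamma)\otimes\Gamma]$. □

**Proof of Proposition 2.** The number $D=\sup_qR(q)/\sigma(q)$ is finite, because the support is bounded. Choose $q$ with $R(q)\ge D\sigma(q)/2$, and dilate so that $\sigma(q)=1$. By (2), $R(2q)\le CD$. Take closed sets $A,A'$ of measure at least $e^{-q}$ and at distance at least $D/4$.

The $R(2q)$-neighbourhood of a set of measure at least $e^{-2q}$ has measure at least $1-e^{-2q}$. So Proposition C applies to $\mu(\cdot\mid A)$ and $\mu(\cdot\mid A')$, with radius $R(2q)$ and $\delta=e^{-q}$. Condition the resulting coupling on success. This gives probability measures $\nu_0,\nu_1\le2e^q\mu$, carried by $A$ and $A'$, whose optimal coupling satisfies

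$$\mathbb E|X_1-X_0|^2\le CD^2. \tag{17}$$

Let $N$ be a large constant. Apply Lemma 6 to $\operatorname{dist}(\cdot,A)$ with $\rho=N^2$, and put $v=\nabla F$. By Hölder's inequality and the mean value theorem, there is $s\in[0,1]$ with

$$D/4-CN^2\le\mathbb E[F(X_1)-F(X_0)]=\mathbb E\langle v(X_s),X_1-X_0\rangle. \tag{18}$$

*Regularising the law of $X_s$.* By Proposition B, its entropy is at most $2q$. Evolve it by $P_\tau$ for $0\le\tau\le N^2/q$. The Fisher information is the rate of entropy decrease, and its square root bounds the speed in the quadratic transport distance [2, 18]. Stopping at a suitable time, we obtain a smooth positive density $h$ and a random vector $Z\sim h\mu$, coupled with $(X_0,X_1)$, such that

$$\mathbb E|\nabla\log h(Z)|^2\le2q^2/N^2,\qquad\mathbb E|Z-X_s|^2\le2N^2 .$$

In particular $\mathbb E|v(Z)-v(X_s)|^2\le2/N^2$.

*Observing the gradient.* Put $\gamma=Nq$ and $Y=\sqrt\gamma\,v(Z)+\Gamma$, with $\Gamma$ an independent standard Gaussian vector. Write the conditional law of $Z$ given $Y=y$ as $h_y\mu$, and let $\iota=\log(h_Y(Z)/h(Z))$. The mutual information of $Z$ and $Y$ is $J=\mathbb E\iota$. Bayes' formula gives

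$$\nabla\log h_Y(Z)=\nabla\log h(Z)+\sqrt\gamma\,\nabla^2F(Z)\Gamma,$$

so $\mathbb E|\nabla\log h_Y(Z)|\le Cq/N$.

By (2) and (3), $\mathcal I_\mu(b)\ge cqb$ for $b\le e^{-q}$. Since $\mu\{h_y>e^q\}\le e^{-q}$, the co-area inequality yields

$$\mathbb P\{h_Y(Z)>2e^q\}\le2\,\mathbb E\int(h_Y-e^q)_+\,d\mu\le\frac Cq\,\mathbb E\int|\nabla h_Y|\,d\mu\le\frac CN .$$

Also $\mathbb P\{h(Z)<1/N\}\le1/N$. Thus $\iota\le q+\log(2N)$ outside an event of probability $C/N$. Jensen's inequality, applied to the denominator in Bayes' formula, gives

$$\iota\le2\gamma+\sqrt\gamma\,\langle\Gamma,v(Z)-\mathbb Ev(Z)\rangle,$$

so $\mathbb E\iota_+^2\le16\gamma^2$. Consequently

$$J\le q+\log(2N)+C\gamma/\sqrt N\le C\gamma/\sqrt N .$$

Let $\xi=\mathbb E[v(Z)\mid Y]$, so that $|\xi|\le1$. By the identity of Guo, Shamai and Verdú [11], $2J$ is the integral, over signal-to-noise ratios in $[0,\gamma]$, of the minimal mean square error in estimating $v(Z)$. This error is nonincreasing, so $\mathbb E|v(Z)-\xi|^2\le2J/\gamma$. Hence

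$$\mathbb E|v(X_s)-\xi|^2\le C/\sqrt N. \tag{19}$$

*Conclusion.* Let $i\in\{0,1\}$. By data processing, the joint law of $(X_i,Y)$ has entropy at most $2q+J\le CNq$ relative to the product of $\mu$ and the law of $Y$. Expanding the exponential and using (2), we have $\int e^{cq|\langle x,\eta\rangle|}d\mu\le e^{2q}$ for all $|\eta|\le1$. The variational formula for entropy therefore gives $\mathbb E|\langle\xi,X_i\rangle|\le CN$. Together with (17)–(19), this shows that

$$D/4\le CN^2+CN^{-1/4}D .$$

Taking $N$ large and universal gives $D\le C$. □

## 5. Remarks

(1) We expect Theorems 1 and 3 to hold for every log-concave measure, but we have not proved this. The reflections enter only through Lemma 4 and its use in (14). They attach to each *fixed* direction $u_i$ an exceptional event $\Omega_i$, to which the scalar inequality of Lemma 2(d) applies. Without symmetry, the exceptional directions form a subspace that moves with $x$, and we have no substitute for this step. By Proposition 2, it would suffice to prove (3).

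(2) The proof of (5) applies to every even log-concave measure. Hence, for unconditional $\mu$, the two sides of (3) have the same order, with constants depending on $M$, at every $q=\log(e/a)$ for which $\sigma(Mq)\ge2e\sigma(q)$. Where $\sigma$ stops growing, (3) need not be sharp, as the second line of Theorem 2 shows. It is natural to ask whether, in any convex body and at any volume, some tube around an affine subspace minimises the boundary measure up to a universal factor. The proof of Theorem 2 shows that this is so for $B_p^n$.

(3) By Proposition B in Section 4(1) of [22], the Corollary has an $L_2$ form. Let $\mu$ be log-concave with enough reflections, and suppose $\sigma(q)\le bq^{1/\alpha}$ for all $q\ge1$, where $1\le\alpha\le2$. Then

$$\int|\nabla\phi|^2d\mu\ge cb^{-2}a\log^{2-2/\alpha}\frac1a$$

whenever $0\le\phi\le1$ is locally Lipschitz, $\mu\{\phi=0\}\ge1/2$ and $\mu\{\phi=1\}\ge a$. This is the capacity form of the Latała–Oleszkiewicz inequality.

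## References

[1] R. Adamczak, R. Latała, A. Litvak, K. Oleszkiewicz, A. Pajor and N. Tomczak-Jaegermann. A short proof of Paouris' inequality. *Canad. Math. Bull.* **57** (2014).

[2] L. Ambrosio, N. Gigli and G. Savaré. *Gradient Flows in Metric Spaces and in the Space of Probability Measures*. Birkhäuser, 2005.

[3] K. Balasubramanian and S. Kasiviswanathan. A dimension-free bound on the Poincaré constant of isotropic log-concave measures. arXiv:2610.07728.

[4] F. Barthe. Log-concave and spherical models in isoperimetry. *Geom. Funct. Anal.* **12** (2002).

[5] F. Barthe and D. Cordero-Erausquin. Invariances in variance estimates. *Proc. London Math. Soc.* **106** (2013).

[6] F. Barthe, O. Guédon, S. Mendelson and A. Naor. A probabilistic approach to the geometry of the $\ell_p^n$-ball. *Ann. Probab.* **33** (2005).

[7] P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474.

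[8] S. Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. *Ann. Probab.* **27** (1999).

[9] D. Cordero-Erausquin. Some applications of mass transport to Gaussian-type inequalities. *Arch. Ration. Mech. Anal.* **161** (2002).

[10] R. Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. *Geom. Funct. Anal.* **28** (2018).

[11] D. Guo, S. Shamai and S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* **51** (2005).

[12] B. Klartag. A Berry–Esseen type inequality for convex bodies with an unconditional basis. *Probab. Theory Related Fields* **145** (2009).

[13] J.-M. Lasry and P.-L. Lions. A remark on regularization in Hilbert spaces. *Israel J. Math.* **55** (1986).

[14] R. Latała and J. O. Wojtaszczyk. On the infimum convolution inequality. *Studia Math.* **189** (2008).

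[15] M. Ledoux. Spectral gap, logarithmic Sobolev constant, and geometric bounds. *Surv. Differ. Geom.* **9** (2004).

[16] D. Mikulincer and I. Zadik. A dimension-free bound for isoperimetry of unconditional log-concave measures. arXiv:2609.38295.

[17] E. Milman. On the role of convexity in isoperimetry, spectral gap and concentration. *Invent. Math.* **177** (2009).

[18] F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. *J. Funct. Anal.* **173** (2000).

[19] OpenAI. A dimension-free logarithmic Sobolev inequality for subgaussian log-concave measures. Preprint, September 2026, github.com/openai/math.

[20] O. Rothaus. Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities. *J. Funct. Anal.* **42** (1981).

[21] G. Schechtman and J. Zinn. Concentration on the $\ell_p^n$ ball. *Lecture Notes in Math.* **1745** (2000).

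[22] S. Sodin. An isoperimetric inequality on the $\ell_p$ balls. *Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008), 362–373.

[23] V. Strassen. The existence of probability measures with given marginals. *Ann. Math. Statist.* **36** (1965).

[24] H. Zhang. Weak and strong moments of log-concave measures. arXiv:2611.18867.
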